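\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{{\cal M}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\begin{document}

\title{Heavy Scalar Leptons in Folded Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Folded supersymmetry protects the Higgs mass with colorless scalar top partners. It has been argued that its five-dimensional completion needs weak-scale scalar leptons to cancel a Fayet-Iliopoulos term. Searches for stable charged particles then force the top partners above $1.3$~TeV, unless new sources of supersymmetry breaking are added. We determine how heavy the scalar leptons can be. We compute the one-loop hypercharge contribution to the Higgs mass for arbitrary hypermultiplet charges and bulk masses, and find that it is finite with or without folded leptons. Light colorless scalars follow instead from localized anomalies, provided that bulk masses and Chern-Simons terms are absent. In the minimal model of this kind, current data raise the limit on stable folded sleptons from $420$ to $725$~GeV, and the limit on top partners to $2.2$~TeV. With supersymmetric bulk masses, the lightest scalar lepton obeys the sharp tree-level bound $m\le 2/(3\sqrt3R)$ if the folding symmetry exchanges leptons and folded leptons, and $m\le 1/(2R)$ otherwise. Both bounds are attained with no new fields, no new supersymmetry breaking and no one-loop Fayet-Iliopoulos term. For a compactification scale $1/R=5$~TeV they equal $1.9$ and $2.5$~TeV, which removes the slepton constraint on naturalness. We also show that a bulk mass for the quarks triggers electroweak symmetry breaking at one loop at maximal twist.
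\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Higgs boson~\cite{higgs} has so far behaved as the standard model (SM) predicts, and no other elementary particle has appeared with it. For theories in which a symmetry protects the weak scale, the most damaging null results come from searches for colored top partners. Neutral naturalness~\cite{review} avoids these searches by charging the partners under a hidden $SU(3)$. The partners are fermions in the Twin Higgs~\cite{twin}. They are scalars in Folded Supersymmetry (SUSY)~\cite{folded}, which is our subject, and in its variants with SM-singlet partners~\cite{singlet}.

The standard completion of Folded SUSY is a five-dimensional (5D) orbifold of radius $R$, with $1/R\simeq5$~TeV. SUSY is broken by Scherk-Schwarz boundary conditions~\cite{ss} at maximal twist. The colored superpartners start at $1/(2R)$, while the folded scalars are massless at tree level. The folded squarks (f-squarks) form quirky bound states that remain difficult to find~\cite{quirky,forsyth}.

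The folded sleptons are more exposed. Burdman and D'Agnolo~\cite{bd} argued that they are unavoidable, because without them a hypercharge Fayet-Iliopoulos (FI) term would make the Higgs mass quadratically divergent. From searches for stable charged particles they obtained $m_{\tilde E}>420$~GeV, which puts the f-stops above $1.3$~TeV. They proposed to relax this limit with brane-localized SUSY breaking, whose coefficients are not calculable. Cohen, Craig, Lou and Pinner~\cite{twist} gave evidence for a second problem, namely that the minimal model does not break the electroweak symmetry. Their remedy, a non-maximal twist, is calculable, but it gives the f-sleptons and f-stops the same tree-level mass.

We show here that both problems can be solved at maximal twist, with the boundary conditions as the only source of SUSY breaking. We first find that the FI argument of Ref.~\cite{bd} does not hold. An anomaly argument recovers the need for light colorless scalars, for arbitrary colorless field content, when the bulk has no masses or Chern-Simons terms. Once bulk masses are allowed, the scalar leptons can be heavier than in the minimal model by a factor of about $15$, or $19$ if the folding symmetry does not act on them. We prove that these values cannot be exceeded.

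Several of our tools were developed for orbifold models without folding. Localized FI terms, and their relation to bulk masses and anomalies, were studied in Refs.~\cite{ggn,bccrs,mp,gno}. Martí and Pomarol~\cite{mp} gave the propagators of a massive hypermultiplet at maximal twist, and noted that the mass lifts a scalar zero mode. Top loops with a bulk mass were computed in Refs.~\cite{mp,bmp}. What we add is the general hypercharge formula~(\ref{FI}), the anomaly condition~(\ref{anomaly}) on the folded spectrum, the optimal bounds~(\ref{bound1}) and~(\ref{bound2}), the folded top loop~(\ref{top}), and the collider limit~(\ref{limit}).

Section~\ref{sec:model} sets up the theory and its spectrum. Section~\ref{sec:heavy} derives the bounds on the scalar leptons, and Section~\ref{sec:ewsb} treats electroweak symmetry breaking. Section~\ref{sec:pheno} turns to the LHC, and Section~\ref{sec:con} contains our conclusions.

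\section{Folded Supersymmetry with Bulk Masses}
\label{sec:model}

We work on the interval $0\le y\le\ell$, with $\ell=\pi R$. The bulk gauge group is $SU(3)_A\times SU(3)_B\times SU(2)_L\times U(1)_Y$. The Higgs doublets are chiral multiplets on the brane at $y=0$. A hypermultiplet consists of chiral superfields $\Phi=(\phi,\psi)$ and $\Phi^c=(\phi^c,\psi^c)$. We label it by the charges of $\Phi$, which is even at $y=0$.

At maximal twist there are two types of hypermultiplet. Type $A$ has a fermion zero mode, and type $B$ does not. The minimal model~\cite{folded} has three generations of $\hat Q,\hat U,\hat D,\hat L,\hat E$ of each type, with hypercharges $\frac16,-\frac23,\frac13,-\frac12,1$. A $Z_2$ symmetry of the bulk and of the $y=0$ brane exchanges $A$ and $B$. The type $B$ scalars have zero modes, which receive from gauge loops the masses~\cite{adpq,folded}
\begin{equation}
m^2=\frac{K}{4\pi^4R^2}\sum_i g_i^2C_i~,\qquad K=\frac{7\zeta(3)}{4}~.
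\label{radiative}
\end{equation}
Here the $C_i$ are the quadratic Casimirs, with $C_1=Y^2$. The same expression gives the gauge contribution to the Higgs soft masses. For numerical values we use $g_1^2=0.13$, $g_2^2=0.40$ and a top Yukawa coupling $\lambda_t=0.85$. The lightest f-slepton then has $m_{\tilde E}=0.0265/R$.

We keep the colored fields of the minimal model but allow a general colorless sector. It may contain any number of hypermultiplets of either type, and any chiral multiplets on the branes. Each hypermultiplet may have a real constant mass $M$, defined by the bulk superpotential
\begin{equation}
W=\Phi^c(\partial_y-M)\Phi~.
\end{equation}
This term preserves all the bulk supersymmetry, as well as the ${\cal N}=1$ supersymmetry of each brane~\cite{agw,bccrs,bmp}. As in Ref.~\cite{bd}, we leave out brane kinetic terms, brane mass terms involving bulk fields, and bare FI terms.

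The scalar $\Sigma$ of the hypercharge vector multiplet enters through $\cM(y)=M+Y\Sigma(y)$. Define
\begin{equation}
\cQ=\partial_y-\cM~,\qquad \cH=-\partial_y^2+\cM^2~.
\end{equation}
The squared masses of $\psi$ and $\psi^c$ are the eigenvalues of $\cQ^\dagger\cQ=\cH+\cM'$ and $\cQ\cQ^\dagger=\cH-\cM'$. The scalars form an $SU(2)_R$ doublet, and both are governed by $\cH$. The boundary conditions are~\cite{mp,bmp}
\begin{equation}
\begin{array}{llll}
y=0: & \psi^c=0, & \phi'=\cM\phi, & \phi^c=0,\\[2pt]
y=\ell,\ A: & \psi^c=0, & \phi=0, & \phi^{c\,\prime}=\cM\phi^c,\\[2pt]
y=\ell,\ B: & \psi=0, & \phi'=-\cM\phi, & \phi^c=0.
\end{array}
\label{bc}
\end{equation}
By the Dirac equation, $\psi'=\cM\psi$ wherever $\psi^c$ vanishes, and $\psi^{c\,\prime}=-\cM\psi^c$ wherever $\psi$ does. Thus on each brane the even scalar obeys the same condition as the even fermion, as local supersymmetry requires.

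We now set $\Sigma=0$ and find the lightest modes, writing $m^2=M^2+k^2$. For type $A$ the lowest mode of $\phi^c$ is $\sin ky$, with mass $m_A(M)$ given by
\begin{equation}
M=k\cot k\ell~,\qquad m_A=\frac{k}{\sin k\ell}~.
\label{mA}
\end{equation}
Here $k^2<1/R^2$, and $k$ is imaginary for $M\ell>1$. As $k^2$ grows, $M$ falls and $m_A$ rises. Hence $m_A(M)$ is strictly decreasing, with $m_A(0)=1/(2R)$. The reflection $y\to\ell-y$ shows that the lowest mode of $\phi$ has mass $m_A(-M)$. The fermion zero mode is proportional to $e^{My}$. The massive fermions obey the Dirichlet problem of $\psi^c$, so they are no lighter than $1/R$.

For type $B$ the lowest mode of $\phi$ is $\cos k(y-\ell/2)$, with mass $m_B(M)$ given by
\begin{equation}
M=k\tan\frac{k\ell}{2}~,\qquad m_B=\frac{k}{\cos(k\ell/2)}~.
\label{mB}
\end{equation}
For $M<0$, $k$ is imaginary and this mode is a tachyon, so we require $M\ge0$. Then $m_B$ increases strictly from zero to infinity, with $m_B^2\simeq2M/\ell$ at small $M$~\cite{mp}. The lightest fermion has mass $m_A(-M)\ge1/(2R)$, and the modes of $\phi^c$ are no lighter than $1/R$.

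\section{Heavy Sleptons in Folded SUSY}
\label{sec:heavy}

Reference~\cite{bd} attributes to the f-squarks a contribution $3g_1^2\Lambda^2/16\pi^2$ to the squared Higgs mass, where $\Lambda$ is the cutoff, and cancels it against the f-sleptons. However, the hypercharge trace vanishes for quarks and for leptons separately:
\begin{equation}
6\cdot\tfrac16-3\cdot\tfrac23+3\cdot\tfrac13=0~,\qquad -2\cdot\tfrac12+1=0~.
\label{trace}
\end{equation}
There is therefore nothing to cancel. We now prove a stronger statement: the one-loop Higgs mass is finite whatever the charges and masses of the type $B$ fields.

Let $J=\sum_HY_H|H|^2$. The hypercharge $D$-term energy is~\cite{agw}
\begin{equation}
\frac{1}{2g_1^2\ell}\int dy\,\left[\Sigma'-g_1^2\ell\,J\,\delta(y)\right]^2~.
\end{equation}
The source makes the odd field $\Sigma$ jump at $y=0$. The minimum is at $\Sigma=g_1^2J(\ell-y)$ for $y>0$, and has the usual energy $g_1^2J^2/2$. In this background a hypermultiplet sees
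\begin{equation}
\cM=M+\epsilon\,(\ell-y)~,\qquad \epsilon=g_1^2YJ~.
\end{equation}
The FI contribution to the Higgs mass is the term linear in $\epsilon$ in its one-loop vacuum energy. We write $\int_p$ for the Euclidean integral $\int d^4p/(2\pi)^4$.

Consider first an untwisted hypermultiplet, in which $\phi$ and $\phi^c$ obey the conditions of $\psi$ and $\psi^c$ at both ends. Since $\cH=\cQ^\dagger\cQ+\epsilon=\cQ\cQ^\dagger-\epsilon$, the scalar levels are the fermion levels shifted by $\pm\epsilon$. The massive levels are paired and cancel at first order. What remains is $\epsilon\int_pp^{-2}$ for type $A$, and zero for type $B$. A chiral multiplet on either brane also gives $\epsilon\int_pp^{-2}$, because its squared scalar mass shifts by $-Y\Sigma'=\epsilon$.

The twist changes only the scalar conditions at $y=\ell$. Let $u$ and $v$ be the solutions of $(p^2+\cH)f=0$ with
\begin{equation}
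u=1~,\quad u'=\cM~,\quad v=0~,\quad v'=1
\end{equation}
at $y=0$. Their Wronskian is $uv'-u'v=1$. By the Gel'fand-Yaglom theorem~\cite{gy}, $\det(p^2+\cH)$ is proportional to the boundary condition at $\ell$ evaluated on $u$ (for $\phi$) or on $v$ (for $\phi^c$). The constants cancel in the ratio of twisted to untwisted determinants, since both have one Dirichlet and one mixed condition at each end. The ratios are
\begin{align}
A:\quad&\frac{u\,(v'-Mv)}{(u'-Mu)\,v}=1+\frac1{\Delta_A}~,\nonumber\\
B:\quad&\frac{(u'+Mu)\,v}{u\,(v'+Mv)}=1-\frac1{\Delta_B}~.
\label{ratio}
\end{align}
Here all functions are evaluated at $\ell$, the $\Delta_{A,B}$ are the denominators on the left, and we used the Wronskian. The twist therefore adds $\int_p\ln(1\pm1/\Delta)$ to the vacuum energy. This converges, because $\Delta$ grows as $e^{2p\ell}$.

To extract the linear term, let $T(p)$ solve $T'=(\cM\sigma_3+p\,\sigma_1)T$ with $T=1$ at $y=0$. With $p_\pm^2=p^2\pm\epsilon$, substitution shows that $u=T_{11}(p_+)$ and $v=T_{21}(p_-)/p_-$. It follows that $u'-\cM u=p_+T_{21}(p_+)$ and $v'+\cM v=T_{11}(p_-)$. Up to $O(\epsilon^2)$,
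\begin{equation}
\Delta_A=\Big(1+\frac{\epsilon}{p^2}\Big)T_{21}(p)^2~,\qquad \Delta_B=T_{11}(p)^2~.
\end{equation}
Set $N=M\sigma_3+p\,\sigma_1$ and $\omega^2=p^2+M^2$, and let $s=\sinh\omega\ell$ and $c=\cosh\omega\ell$. At $\epsilon=0$ we have $T=e^{N\ell}$, so that
\begin{equation}
\Delta_A=\frac{p^2s^2}{\omega^2}~,\qquad \Delta_B=\Big(c+\frac{Ms}{\omega}\Big)^2~.
\label{Delta}
\end{equation}
The first-order change of $T$ is
\begin{align}
\delta T&=\epsilon\int_0^\ell dy\,(\ell-y)\,e^{N(\ell-y)}\sigma_3\,e^{Ny}\nonumber\\
&=\frac{\epsilon\ell}{2}\,\partial_Me^{N\ell}
+\frac{\epsilon p}{2\omega^3}\,(\omega\ell c-s)\,\sigma_1\sigma_3~.
\end{align}
The first term comes from the mean value $\ell/2$ of the weight $\ell-y$. In the remainder only the part of $\sigma_3$ that anticommutes with $N$ contributes, and it gives the second term.

Adding the untwisted contribution and summing over fields, we obtain
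\begin{align}
(\delta m_H^2)_{\rm FI}=g_1^2Y_H\Big[&\,{\rm Tr}_fY\int_p\frac1{p^2}+\sum_BY F_B(M)\nonumber\\
&-\sum_AY F_A(M)\Big]~.
\label{FI}
\end{align}
The sums include gauge multiplicities, ${\rm Tr}_f$ runs over the massless left-handed fermions, and
\begin{align}
F_A&=\int_p\frac{1}{1+\Delta_A}\left[\frac1{p^2}+(1+M\ell)\,\frac{\omega\ell c-s}{\omega^2s}\right],\nonumber\\
F_B&=\frac\ell2\int_p\frac{\partial_M\ln\Delta_B}{\Delta_B-1}~,
\end{align}
with $\Delta_{A,B}$ as in (\ref{Delta}). Both integrals converge exponentially. For $M=0$,
\begin{equation}
F_A=F_B=\int_p\frac{2\ell}{p\sinh2p\ell}=\frac{K}{16\pi^4R^2}~.
\end{equation}
As a check, for $p\ell\ll1$ and $M\ell\ll1$ the integrand of $F_B$ becomes $1/(p^2+2M/\ell)$. This is the four-dimensional tadpole of the light folded scalar, and we see that it is cut off at $1/\ell$ rather than at $\Lambda$.

The only divergence in (\ref{FI}) is proportional to ${\rm Tr}_fY$. This is the mixed gravitational anomaly of the massless fermions, which vanishes in the SM and receives nothing from type $B$ fields. The result is consistent with the known divergences of localized FI terms~\cite{ggn}. When ${\rm Tr}_fY=0$, these terms are absorbed by a constant value of $\Sigma$, which shifts the bulk masses in proportion to $Y$~\cite{bccrs,mp}.

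Such a shift would still affect the f-stops, but it is easily avoided. At $\Sigma=0$ the propagators of a hypermultiplet depend only on its type and mass, and its tadpole vertices are proportional to $Y$. Suppose that, for each type and generation,
\begin{equation}
M_L=M_E~,\qquad M_Q=M_U=M_D~.
\label{equal}
\end{equation}
Then, by (\ref{trace}), all one-loop hypercharge tadpoles vanish at every $y$, before the momentum integration. We impose (\ref{equal}) in the models below.

There is a different reason for light scalars in the minimal model. Bulk masses and Chern-Simons terms are odd under the local 5D parity~\cite{bccrs}. Suppose that both are absent. A bulk fermion then contributes, on each brane, one half of the anomaly of the Weyl fermion that is even there~\cite{anom,bccrs}. Let $\cA$ be the $SU(2)_L^2\times U(1)_Y$ anomaly coefficient, normalized to $Y/2$ for a doublet. Denote by $\cA_A$, $\cA_B$, $\cA_0$ and $\cA_\ell$ its sums over the two types of hypermultiplet and over the chiral multiplets on the two branes. Gauge invariance requires
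\begin{equation}
\frac{\cA_A+\cA_B}{2}+\cA_0=0~,\qquad \frac{\cA_A-\cA_B}{2}+\cA_\ell=0~,
\end{equation}
and therefore
\begin{equation}
\cA_B+\cA_0-\cA_\ell=0~.
\label{anomaly}
\end{equation}
The folded quarks contribute $3/4$ to this sum. Brane fields with supersymmetric masses, such as the Higgs pair, contribute nothing. Every other field in (\ref{anomaly}) has a scalar that is massless at tree level.

Thus, whatever the colorless field content, there is an additional light colorless scalar multiplet with nonzero isospin and hypercharge. It necessarily contains an electrically charged state, but it need not be a folded slepton. For example, the conditions are also solved by dropping the $B$ leptons and placing the SM leptons at $y=0$, which leaves the ordinary sleptons light.

Now allow bulk masses and Chern-Simons terms. Each SM lepton is either a brane field or the zero mode of a type $A$ hypermultiplet. In the first case its scalar partner is massless at tree level. In the second its lighter partner has mass $m_A(|M|)\le m_A(0)$. The lightest scalar lepton therefore satisfies
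\begin{equation}
m\le\frac1{2R}
\label{bound1}
\end{equation}
at tree level in every theory of our class.

This bound is attained with the fields of the minimal model. Since the leptons are colorless, we may take all of them to be $Z_2$ singlets. This option was considered in Ref.~\cite{bd}, and rejected there because of the FI term. Give the $A$ leptons $M=0$ and the $B$ leptons a common $M\ge0.30/R$. At $M=0.30/R$, Eq.~(\ref{mB}) gives $k\ell/2=0.637$ and $m_B=0.504/R$. So no new state in the lepton sector lies below $1/(2R)$. As $M\to\infty$ the $B$ leptons decouple altogether, leaving the Chern-Simons term that cancels the localized anomalies of the folded quarks~\cite{bccrs}.

If instead the $Z_2$ exchanges the $A$ and $B$ leptons, as in Refs.~\cite{folded,bd}, they share one mass $M\ge0$. Raising $M$ lifts the folded sleptons and lowers the ordinary ones. By the monotonicity found in Section~\ref{sec:model}, $\min(m_A,m_B)$ is largest at the unique point where $m_A=m_B$. At $k\ell=\pi/3$, Eqs.~(\ref{mA}) and (\ref{mB}) both give $M=k/\sqrt3$ and $m=2k/\sqrt3$, so this is the crossing point. Hence
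\begin{equation}
m\le\frac{2}{3\sqrt3\,R}\simeq\frac{0.385}{R}~,
\label{bound2}
\end{equation}
with equality when all the lepton hypermultiplets have
\begin{equation}
M=M_*\equiv\frac{1}{3\sqrt3\,R}~.
\end{equation}

The model with $M=M_*$ has the fields, the boundary conditions and the $Z_2$ of the minimal model, and one more parameter. Its localized anomalies cancel, because each type comes in complete generations. Its one-loop FI terms vanish by (\ref{equal}). The same two statements hold for the model that saturates (\ref{bound1}).

\section{Electroweak Breaking at Maximal Twist}
\label{sec:ewsb}

The $SU(2)_L$ tadpoles vanish because the generators are traceless. The only other one-loop effect of bulk masses on the Higgs mass comes from the Yukawa couplings. We compute it for the top sector, giving all quark hypermultiplets of both types a common mass $M$.

The coupling $\lambda_5H_uQU$ at $y=0$ changes the boundary conditions there to $Q^c=hU$ and $U^c=hQ$, up to signs, with $h=\lambda_5|H_u|$. Take scalar fields that solve the bulk equations at momentum $p$ and obey the conditions at $\ell$. Integrating their action by parts leaves, for each hypermultiplet,
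\begin{equation}
(\rho+M)\,|\phi(0)|^2+(\rho^c-M)\,|\phi^c(0)|^2~,
\end{equation}
where $\rho=-\phi'/\phi$ and $\rho^c=-\phi^{c\,\prime}/\phi^c$ at $y=0$. The Higgs background therefore multiplies the scalar determinant of each color by $(1+h^2X)^2$, with
\begin{equation}
X(\rho,\rho^c)=\frac{\rho^c-M}{\rho+M}~.
\end{equation}
The fermion determinant equals that of the untwisted scalars, by supersymmetry.

Let $t=\tanh\omega\ell$. The conditions $f=0$ and $f'=\pm Mf$ at $\ell$ give, respectively,
\begin{equation}
\rho_0=\frac\omega t~,\qquad \rho_\pm=\omega\,\frac{\omega t\mp M}{\omega\mp Mt}~.
\end{equation}
By (\ref{bc}), the type $A$ scalars and fermions contribute $X(\rho_0,\rho_+)-X(\rho_+,\rho_0)$ at order $h^2$. Those of type $B$ contribute $X(\rho_-,\rho_0)-X(\rho_0,\rho_-)$. Each difference falls exponentially at large $p$. Their sum gives
\begin{align}
\delta m_{H_u}^2=-6\lambda_5^2\int_p&(\rho_--\rho_+)\bigg[\frac{\rho_0-M}{(\rho_++M)(\rho_-+M)}\nonumber\\
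&+\frac1{\rho_0+M}\bigg]~.
\label{top}
\end{align}
Now
\begin{equation}
\rho_--\rho_+=\frac{2M\omega^2(1-t^2)}{\omega^2-M^2t^2}~,\quad
\rho_++M=\frac{p^2t}{\omega-Mt}~,
\end{equation}
and $\rho_0>M$. So (\ref{top}) vanishes at $M=0$, which is the folded cancellation, and is strictly negative for every $M>0$.

Set $a=M\ell$ and $x=\omega\ell$. The zero-mode profile gives $\lambda_5=\lambda_t\ell\eta$, with $\eta=(e^{2a}-1)/2a$. Including the gauge term (\ref{radiative}), the one-loop soft mass is
\begin{equation}
m_{H_u}^2=\frac{1}{4\pi^4R^2}\Big[\frac K4(3g_2^2+g_1^2)-3\lambda_t^2\eta^2(I_1+I_2)\Big],
\label{mHu}
\end{equation}
where
\begin{align}
I_1&=\int_a^\infty\frac{2a\,x^3(x-at)\,dx}{[(x^2+a^2)t+2ax]\sinh^2x}~,\nonumber\\
I_2&=\int_a^\infty\frac{2a\,x^3(x^2-a^2)\,t\,dx}{(x+at)^2(x-at)\cosh^2x}~.
\end{align}

To see that (\ref{mHu}) changes sign, use $t\le x$ and $\sinh x\le xe^{x^2/6}$. With $b=a^2+2a$ and $a<1$,
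\begin{align}
I_1&\ge2a(1-a)\int_a^\infty\frac{x\,e^{-x^2/3}}{x^2+b}\,dx\nonumber\\
&=a(1-a)\,e^{b/3}\,E_1\Big(\frac{a^2+b}{3}\Big)~,
\end{align}
where $E_1$ is the exponential integral. At $a=1/4$ this gives $I_1>0.268$, and $\eta^2=1.68$. Since $I_2>0$, the top term in the bracket of (\ref{mHu}) exceeds $0.97$, while the gauge term is $0.70$. Thus $m_{H_u}^2$ passes through zero at some $a<1/4$. For a small enough $\mu$ term the electroweak symmetry is then broken, while the f-squarks keep positive squared masses.

We can estimate the transition point at small $a$. Splitting the range of $I_1$ at $x=\delta$, with $\sqrt a\ll\delta\ll1$, we find
\begin{align}
\frac{I_1}{2a}&\simeq\int_0^\delta\frac{x\,dx}{x^2+2a}+\int_\delta^\infty\frac{x^2\cosh x}{\sinh^3x}\,dx
\simeq\frac{3-\ln8a}{2}~,\nonumber\\
\frac{I_2}{2a}&\simeq\int_0^\infty\frac{x^2\tanh x}{\cosh^2x}\,dx=\ln2~.
\end{align}
In terms of the tree-level f-stop mass, $m_B^2\simeq2a/\ell^2$,
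\begin{equation}
\delta m_{H_u}^2\simeq-\frac{3\lambda_t^2}{8\pi^2}\,m_B^2\left[3-\ln(\pi Rm_B)^2\right]~.
\end{equation}
The logarithm has the coefficient expected from four-dimensional running. The transition occurs at $a\approx0.06$, where $m_B\approx0.11/R$. This location is only indicative. The radiative f-stop mass is also about $0.1/R$, so its two-loop effect on $m_{H_u}^2$ is comparable. That effect was estimated to be negative~\cite{twist}, in which case a smaller $a$ suffices.

The lepton Yukawa contribution to $m_{H_d}^2$ follows from the same calculation, with $3\lambda_t^2\to\lambda_\tau^2$. It remains finite for unequal $A$ and $B$ masses, since each type converges separately. Lifting the sleptons therefore changes the one-loop Higgs mass only by a finite term proportional to $\lambda_\tau^2$. Gauge effects of the lepton bulk mass start at two loops. We have not computed them. For $M\lesssim1/R$, power counting puts them an electroweak loop factor below the gauge term in (\ref{mHu}).

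\section{Phenomenology of Light and Heavy Sleptons}
\label{sec:pheno}

We first bring the limit on the minimal model up to date. Following Ref.~\cite{bd}, we take the higgsino to be the lightest superpartner and assume that $\tilde E_B$ decays only through the brane superpotential
\begin{equation}
W=\frac{c_2}{\Lambda}\,\epsilon_{\alpha\beta\gamma}\,U_3^\alpha U_j^\beta D_k^\gamma E_B~.
\end{equation}
The quarks are of type $A$, $j=1,2$, and the fields are normalized so that a flat mode is canonical.

The brane-to-brane propagator of the whole stop tower is $\ell/\rho_0\simeq\pi^2R^2$ at low momentum. Its exchange generates
\begin{equation}
C\,\tilde E_B\,(u_jd_k)\,(\bar q_3\bar{\tilde H}_u)~,\qquad C=\frac{c_2\lambda_t\pi^2R^2}{\Lambda}~.
\end{equation}
There are six color assignments and two isospin channels. For massless final states the squared amplitude is $12|C|^2m_{\tilde E}^4z_1z_2$, where the $z_im_{\tilde E}^2$ are the squared invariant masses of the two fermion pairs. The phase space is $m_{\tilde E}^4\lambda^{1/2}dz_1dz_2/(2048\pi^5)$, with $\lambda=(1-z_1-z_2)^2-4z_1z_2$. Using $\int z_1z_2\lambda^{1/2}dz_1dz_2=1/720$, we find
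\begin{equation}
\Gamma=\frac{|c_2|^2\lambda_t^2R^4\,m_{\tilde E}^7}{245760\,\pi\Lambda^2}~,
\label{width}
\end{equation}
with $|c_2|^2$ summed over $j$ and $k$. Top and higgsino masses reduce both the amplitude and the phase space. For $\Lambda=4/R$, therefore,
\begin{equation}
c\tau\gtrsim\frac{1.3~{\rm cm}}{|c_2|^2}\;\frac{725~{\rm GeV}}{m_{\tilde E}}~.
\end{equation}

The f-sleptons are thus stable on detector scales if $|c_2|\lesssim0.01$. This includes a 5D coefficient equal to one in cutoff units, for which $c_2=(\pi R\Lambda)^{-2}\simeq0.006$. For $c_2\sim1$ and a light higgsino they decay in the tracker, and limits on stable particles do not apply. The decay is faster than estimated in Ref.~\cite{bd}, which used a single stop with mass of order $1/R$ and only the neutral higgsino.

The strongest limits on stable sleptons come from a recent ATLAS time-of-flight search with $140~{\rm fb}^{-1}$ at $\sqrt s=13$~TeV~\cite{atlas}, which improves on the CMS result~\cite{cms}. It excludes a single, mostly left-handed, stable stau below $725$~GeV. We now show that three degenerate $\tilde E_B$ give at least as much signal as this stau.

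Consider a charged slepton with left-handed fraction $w$, so that on average $T_3=-w/2$ and $Y=-1+w/2$. At leading order, and up to corrections of order $m_Z^2/\hat s$, its partonic cross section is a $w$-independent kinematic factor times
\begin{equation}
S_q(w)=\sum_{q_L,q_R}\left(r\,T_3^qT_3+Y_qY\right)^2~,\qquad r=\frac{g_2^2}{g_1^2}~.
\end{equation}
For $w=0$ we have $S_u=17/36$ and $S_d=5/36$. At and above the weak scale $r\le3.35$, so for $w=1$
\begin{align}
S_u&=\Big(\frac r4+\frac1{12}\Big)^2+\frac19<0.96~,\nonumber\\
S_d&=\Big(\frac r4-\frac1{12}\Big)^2+\frac1{36}<0.60~.
\end{align}
Let ${\cal L}_u$ and ${\cal L}_d$ be the up- and down-type $q\bar q$ luminosities. Since $S_q$ is convex in $w$, checking the two endpoints shows that
\begin{equation}
3\sum_q{\cal L}_qS_q(0)\ge\sum_q{\cal L}_qS_q(w)
\end{equation}
for all $w$, provided ${\cal L}_u\ge{\cal L}_d/2$. This condition holds in $pp$ collisions at the relevant momentum fractions. The inequality applies at each point of phase space, so it survives the event selection.

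The three $\tilde E_B$ are degenerate up to the small $\tau$ Yukawa correction. If they are stable on detector scales, the minimal model must therefore have
\begin{equation}
m_{\tilde E}>725~{\rm GeV}~,\qquad 1/R>27~{\rm TeV}~.
\label{limit}
\end{equation}
Rescaling the f-stop limit of Ref.~\cite{bd} by $725/420$ gives $2.2$~TeV. The gauge contribution to the Higgs soft mass alone then exceeds $(1.1~{\rm TeV})^2$.

A lepton bulk mass removes this constraint. For $1/R=5$~TeV, a value $M\simeq170$~GeV already lifts the f-sleptons above $725$~GeV. At $M=M_*$ the lightest new states of the lepton sector are at $1.9$~TeV, and in the $Z_2$-singlet model they are at $2.5$~TeV. These masses lie well above all the limits on electroweak production in Ref.~\cite{atlas}, the largest of which is $1.23$~TeV for charginos. The gauge contribution to the Higgs soft mass is now $(210~{\rm GeV})^2$. This is about $30$ times smaller than (\ref{limit}) allows, and $10$ times smaller than the limit of Ref.~\cite{bd} allowed.

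The heavy f-sleptons also decay much faster. At fixed $R$ the width (\ref{width}) scales as $m_{\tilde E}^7$. Up to wavefunction and propagator factors of order one, it grows by about $10^8$ at $M=M_*$.

\section{Conclusion}
\label{sec:con}

We have found how heavy the scalar leptons of 5D Folded SUSY can be at maximal twist. FI terms place no restriction on them, since the only one-loop divergence they induce in the brane Higgs mass is fixed by the anomaly of the massless fermions. Localized anomalies do require light colorless scalars when the bulk has no masses or Chern-Simons terms. In the minimal model with stable f-sleptons, current data then imply $1/R>27$~TeV.

A supersymmetric bulk mass raises the lightest scalar lepton to at most $2/(3\sqrt3R)$, or $1/(2R)$ if the leptons are $Z_2$ singlets. Both values are attained, and the one-loop Higgs mass changes only through the lepton Yukawa couplings. A bulk mass for the quarks drives $m_{H_u}^2$ negative at one loop. Additional SUSY breaking is therefore needed neither to evade the slepton searches nor to trigger electroweak symmetry breaking.

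The mass bounds hold at tree level and neglect brane kinetic terms. A precise determination of the electroweak vacuum requires a two-loop calculation. We have also not addressed the $\mu$ and $B\mu$ terms or the quartic coupling needed for $m_h=125$~GeV, which remain as in the original model. With the sleptons heavy, the direct tests of the theory are the searches for f-squark bound states~\cite{quirky,forsyth} and for colored superpartners near $1/(2R)$, which we have not reanalyzed.

\end{document}
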